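\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem*{Classical}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Assump}{Assumption}
\newtheorem{Ex}{Example}

\title[A short proof of Conley's theorem for hybrid systems]
{A Short Proof of Conley's Fundamental Theorem for a Class of Hybrid Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kvalheim, Gustafson, and Koditschek extended Conley's decomposition theorem and
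fundamental theorem to compact metric hybrid systems with trapping guards. We give a
short, self-contained proof of both results, with the original hypotheses and
definitions. It is based on continuous functions with values in $[0,\infty]$ that decay
exponentially along executions. Two points are chain equivalent exactly when each such
function is zero at both or infinite at both. One implication follows from a geometric
series, and the other from an explicit integral. The proof uses no suspension, no earlier
form of Conley's theorems, and no converse Lyapunov theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The following result, due to Conley for flows and to Franks for homeomorphisms, is often
called the fundamental theorem of dynamical systems \cite{Nor95}.

\begin{Classical}[\cite{Con78,Fra88}]
A flow or homeomorphism on a compact metric space has a continuous Lyapunov function that
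is constant on each chain equivalence class, distinguishes these classes, and strictly
decreases along all other orbits.
\end{Classical}

Its companion, the decomposition theorem, recovers the chain equivalence classes from the
attracting-repelling pairs. Kvalheim, Gustafson, and Koditschek \cite{KGK21} proved both
theorems for a class of hybrid systems, in which a state flows until it meets a guard set
and is then reset. The class contains all continuous maps and semiflows on compact metric
spaces, as well as many mechanical systems with impacts. It allows infinitely many resets
in finite time.

\subsection{Contributions and organization of the paper}

We give a new proof of the two main theorems of \cite{KGK21}, stated below as
Theorems~\ref{th:decomp} and~\ref{th:fund}. Consider the continuous functions
$W\colon\X\to[0,\infty]$ that shrink at least by the factor $2^{-t}$ during $t$ units of
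flow and at least by the factor $\frac12$ at each reset. We show
(Theorem~\ref{th:char}) that
\[
x,y\text{ are chain equivalent}\iff W(x)=W(y)\in\{0,\infty\}\text{ for every such }W.
\]
Theorem~\ref{th:decomp} follows by looking at the sets $\{W<1\}$, and
Theorem~\ref{th:fund} by summing countably many of the functions $W/(1+W)$.

Three observations give this characterization.
\begin{enumerate}
\item The closure $C$ of the set of points reachable from $x$ by $(\epsilon,T)$-chains
absorbs a neighborhood of itself in \emph{finite} time (Lemma~\ref{lem:reach}).
\item The distance to such a set can therefore be integrated along executions against the
growing weight $2^s$. The integral is one of the functions $W$
(Lemma~\ref{lem:integral}).
\item As measured by $W$, the errors in a chain add up to at most a geometric series,
however many there are (Lemma~\ref{lem:chains}).
\end{enumerate}
Apart from elementary facts about compact metric spaces, we use only dominated
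convergence and the separability of $C(\X,\R)$.

Definitions are in \S\ref{sec:prelim}, and the theorems are stated in \S\ref{sec:main}.
The two examples in \S\ref{sec:ex} illustrate the method and are not needed for the
proofs, which occupy \S\ref{sec:proofs}.

\subsection{Related work}

The proof in \cite{KGK21} attaches a cylinder to the guard and glues its far end back
along the reset map. It shows that the quotient is metrizable and carries a continuous
semiflow. It then matches the $\omega$-limit sets, attracting-repelling pairs, and chain
equivalence classes of this semiflow with those of the hybrid system, which requires
rewriting chains jump by jump several times. Finally it applies the theorems of Hurley
\cite{Hur95} and Patr\~ao \cite{Pat11} for semiflows. None of these steps occurs here.
The suspension has other uses, for instance in recent work on Conley indices and
attractor lattices \cite{RK26,KRW26}.

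Avoiding the suspension is not itself new. Akin \cite{Aki23} treats hybrid systems on
compact metric spaces by building on the theory of closed relations \cite{Aki93} and of
semiflow relations. That route uses the structure theory of chain relations and
attractors, and a Urysohn-type construction of monotone functions. Goebel \cite{Goe23}
proves the decomposition directly for well-posed hybrid inclusions in Euclidean space,
and Goebel and Teel \cite{GT25} obtain smooth Lyapunov functions in that setting. There,
every link of a chain is a long solution, and solutions are compared by graphical
convergence. (This description follows \cite{GT26}; we have not examined the proofs in
\cite{Goe23,GT25}.) These theories allow nonunique solutions, which we do not. To deduce
Theorems~\ref{th:decomp} and~\ref{th:fund} from them one must also compare their chains
with those of \cite{KGK21}. We work with the latter throughout and need no prior theory.

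Several of our ingredients are borrowed. Producing attractors from chain-reachable sets,
and the final ternary series, are Conley's ideas \cite{Con78}. Selecting countably many
Lyapunov functions by second countability is done in \cite{Aki93,Aki23}. Lyapunov
functions defined by integrals along trajectories go back at least to Massera
\cite{Mas49}, and ones that blow up at the boundary of a basin appear in \cite{VV85}.
Exponential decay is a standard normalization in converse Lyapunov theory
\cite{TP00,CTG07}. Delaying each reset comes from \cite{JELS99} and underlies the
suspension in \cite{KGK21}; we use it only to parametrize an integral.
Lemma~\ref{lem:stopped} is essentially the extension lemma of \cite{KGK21}, and we prove
it again. The contribution of this paper is the combination (1)--(3) above.

\section{Preliminaries}\label{sec:prelim}

The notions in this section are those of \cite{KGK21}, in lighter notation.

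\subsection{Metric hybrid systems}

A \textbf{local semiflow} on a space $\F$ is a map $(t,x)\mapsto\varphi^t(x)\in\F$,
defined on an open subset $\dom(\varphi)$ of $[0,\infty)\times\F$ containing
$\{0\}\times\F$, such that $\varphi^0(x)=x$ and
$\varphi^{t+s}(x)=\varphi^t(\varphi^s(x))$. Each side of the last equation is defined
exactly when the other is.

\begin{Def}[Metric hybrid systems]
A \textbf{metric hybrid system} is a tuple $H=(\X,\F,\G,\varphi,r)$. Here $\X$ is a space
with an extended metric $\dist$, the \textbf{flow set} $\F\subseteq\X$ is open, the
\textbf{guard} $\G\subseteq\X$ is closed, $\varphi$ is a continuous local semiflow on
$\F$, and the \textbf{reset map} $r\colon\G\to\X$ is continuous.
\end{Def}

For $x\in\F$, the times at which $\varphi^t(x)$ is defined form an interval
$[0,\mu(x))$. Put $\mu=0$ off $\F$. The \textbf{maximum flow time}
$\mu\colon\X\to[0,\infty]$ satisfies $\mu(\varphi^t(x))=\mu(x)-t$. It is lower
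semicontinuous because $\dom(\varphi)$ is open.

An \textbf{arc} is a continuous map $[a,b]\to\X$ whose restriction to $[a,b)$ is a
trajectory segment of $\varphi$. The case $a=b$ is allowed.

\begin{Def}[Executions]
An \textbf{execution} from $x$ is a finite or infinite sequence of arcs
$\gamma_j\colon[\tau_j,\tau_{j+1}]\to\X$, with $\tau_0=0$ and $\gamma_0(0)=x$, such that
$\gamma_{j-1}(\tau_j)\in\G$ and $\gamma_j(\tau_j)=r(\gamma_{j-1}(\tau_j))$ for $j\ge1$.
The last term, if there is one, may instead be a trajectory segment on a half-open
interval, possibly unbounded. The execution is \textbf{infinite} if its total duration is
infinite. It is \textbf{Zeno} if it has infinitely many arcs and finite total duration.
We say that it reaches $\gamma_j(t)$ at \textbf{hybrid time} $j+t$.
\end{Def}

\subsection{Chain equivalence, recurrence, and attracting-repelling pairs}

\begin{Def}[Chains]
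An \textbf{$(\epsilon,T)$-chain} from $x$ to $y$ is a sequence of arcs
$\gamma_j\colon[\tau_j,\tau_{j+1}]\to\X$, $0\le j\le N$, with $N\ge1$, $\tau_0=0$,
$\gamma_0(0)=x$, and $\gamma_N(\tau_{N+1})=y$. For $1\le j\le N$, the $j$th
\textbf{jump}, from $u=\gamma_{j-1}(\tau_j)$ to $v=\gamma_j(\tau_j)$, must be one of the
following.
\begin{itemize}
\item A \textbf{reset jump}: $u\in\G$ and $\dist(r(u),v)\le\epsilon$.
\item A \textbf{continuous-time jump}: $u\in\F$, $\dist(u,v)\le\epsilon$, and
$\tau_j-\tau_i\ge T$. Here $i$ is the index of the previous continuous-time jump, or
$i=0$ if there is none.
\end{itemize}
Let $E^{\epsilon,T}(x)$ be the set of all $y$ for which such a chain exists.
\end{Def}

\begin{Def}[Chain equivalence and recurrence]
Write $x\rightsquigarrow y$ if $y\in E^{\epsilon,T}(x)$ for all $\epsilon,T>0$. The points
$x,y$ are \textbf{chain equivalent} if $x\rightsquigarrow y$ and $y\rightsquigarrow x$.
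The \textbf{chain recurrent set} is $R(H)=\{x\mid x\rightsquigarrow x\}$.
\end{Def}

For $U\subseteq\X$, let $U_T$ be the set of points that executions from points of $U$
reach at hybrid times $\ge T$. The set $U$ is \textbf{forward invariant} if
$U_0\subseteq U$. Its \textbf{$\omega$-limit set} is
$\omega(U)=\bigcap_{T>0}\cl(U_T)$, and $\omega(x)$ means $\omega(\{x\})$.

\begin{Def}[Attracting-repelling pairs]
A \textbf{trapping set} is a precompact, forward invariant set $U$ with
$\cl(U_T)\subseteq\interior(U)$ for some $T>0$. It determines the \textbf{attracting set}
$A=\omega(U)$ and the dual \textbf{repelling set}
$A^*=\{x\mid\omega(x)\cap A=\varnothing\}$.
\end{Def}

\section{Main results}\label{sec:main}

The next two definitions and the four assumptions also come from \cite{KGK21}.

\begin{Def}[Trapping guards]\label{def:guard}
The guard is \textbf{trapping} if it has a neighborhood $U$ and a continuous retraction
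$\rho\colon U\to\G$ with two properties. First, $\mu|_U$ is finite and continuous.
Second, the rule $\widehat\varphi(\mu(x),x)=\rho(x)$ extends $\varphi$ from
$\dom(\varphi)\cap([0,\infty)\times U)$ to a continuous map $\widehat\varphi$ on
$\cl(\dom(\varphi))\cap([0,\infty)\times U)$. The closure is taken in
$[0,\infty)\times\X$.
\end{Def}

\begin{Def}[Complete Lyapunov functions]\label{def:lyap}
A continuous $L\colon\X\to\R$ is a \textbf{complete Lyapunov function} if
\begin{itemize}
\item[(L1)] $L(\gamma_j(t))<L(x)$ for $t>0$ along every execution from any
$x\in\F\setminus R(H)$;
\item[(L2)] $L(r(x))<L(x)$ for every $x\in\G\setminus R(H)$;
\item[(L3)] points $x,y\in R(H)$ are chain equivalent exactly when $L(x)=L(y)$;
\item[(L4)] the set $L(R(H))\subseteq\R$ is nowhere dense.
\end{itemize}
\end{Def}

Let $H=(\X,\F,\G,\varphi,r)$ be a metric hybrid system.

\begin{Assump}[Determinism]\label{as:det}
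$\F\cap\G=\varnothing$.
\end{Assump}
\begin{Assump}\label{as:exist}
Each state is the initial state of an infinite or Zeno execution.
\end{Assump}
\begin{Assump}\label{as:guard}
The guard is trapping.
\end{Assump}
\begin{Assump}\label{as:compact}
The state space is compact.
\end{Assump}

\begin{Th}[Decomposition theorem \cite{KGK21}]\label{th:decomp}
Under Assumptions~\ref{as:det}--\ref{as:compact},
\[
R(H)=\bigcap\{A\cup A^*\mid A\text{ is an attracting set}\}.
\]
Moreover, $x,y\in\X$ are chain equivalent exactly when every attracting-repelling pair
$(A,A^*)$ satisfies $\{x,y\}\subseteq A$ or $\{x,y\}\subseteq A^*$.
\end{Th}

\begin{Th}[Fundamental theorem \cite{KGK21}]\label{th:fund}
Under Assumptions~\ref{as:det}--\ref{as:compact}, $H$ has a complete Lyapunov function.
\end{Th}

We derive both from a statement about the following functions.

\begin{Def}[Exponential Lyapunov functions]
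Let $\W$ be the set of continuous functions $W\colon\X\to[0,\infty]$ such that, along
every execution,
\begin{equation}\label{eq:decay}
W(\gamma_j(t))\le 2^{-(j+t)}\,W(\gamma_0(0)).
\end{equation}
\end{Def}

\begin{Th}\label{th:char}
Under Assumptions~\ref{as:det}--\ref{as:compact}, points $x,y\in\X$ are chain equivalent
if and only if $W(x)=W(y)\in\{0,\infty\}$ for every $W\in\W$.
\end{Th}

\section{Examples}\label{sec:ex}

The first example exhibits a member of $\W$. The second shows why we do not follow the
classical argument, which uses chain-reachable sets as trapping sets.

\begin{Ex}[Bouncing ball]
As in \cite{KGK21}, let $\dot q=p$ and $\dot p=-g$ on $\{q\ge0\}$, with guard
$\{q=0,\ p\le0\}$ and reset $r(0,p)=(0,-dp)$. Take $g>0$ and $0\le d<1$, and restrict to
the compact set on which the impact speed $v=\sqrt{p^2+2gq}$ is at most some $v_0>0$.
Here $\mu=(p+v)/g$. Choose $k\ge1$ with $2^{2v_0/g}d^k\le\frac12$, and put $W=2^\mu v^k$.
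Flowing for time $t$ multiplies $W$ by $2^{-t}$, and a reset multiplies it by
$2^{2dv/g}d^k\le\frac12$. Thus $W\in\W$. By Theorem~\ref{th:char}, no point other than the
origin is chain recurrent.
\end{Ex}

\begin{Ex}[A chain-reachable set that is not trapping]\label{ex:tripod}
Let $\X$ be the disjoint union of $Z=\{0\}\cup\{1/n\mid n\ge1\}$ and a tripod, at
infinite distance from each other. The tripod has center $o$, legs of length one ending
at $a,b,c$, and the path metric. The flow runs at unit speed from $a$ and $b$ through $o$
to $c$. Let $\G=Z\cup\{c\}$ and
\[
r(0)=0,\qquad r(\tfrac1{n+1})=\tfrac1n,\qquad r(1)=a,\qquad r(c)=c.
\]
Assumptions~\ref{as:det}--\ref{as:compact} hold. For $0<\epsilon<\frac12$ and $T=3$, a
continuous-time jump can start only within $\epsilon$ of $c$. Hence
$E=E^{\epsilon,T}(0)$ is the closed set consisting of $Z$ and the path from $a$ to $c$.
Every tail $E_S$ contains $o$, which is not interior to $E$, so $E$ is not a trapping
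set. It is, however, absorbing in the sense of Definition~\ref{def:absorbing} below.
\end{Ex}

\section{Proofs of the main results}\label{sec:proofs}

Assumptions~\ref{as:det}--\ref{as:compact} are in force throughout. Replacing $\dist$ by
$\min(\dist,1)$ changes neither the topology nor the relation $\rightsquigarrow$, so we
assume that $\dist\le1$.

\subsection{Executions with delayed resets}

We first stop the flow at the guard.

\begin{Lem}\label{lem:stopped}
The function $\mu\colon\X\to[0,\infty]$ is continuous. Moreover, $\varphi$ extends to a
continuous map $\psi\colon[0,\infty)\times\X\to\X$ such that $\psi^0(x)=x$, and
$\psi^t(x)=\psi^{\mu(x)}(x)\in\G$ whenever $t\ge\mu(x)$.
\end{Lem}

\begin{proof}
A point outside $\F\cup\G$ can neither flow nor be reset, so $\X=\F\sqcup\G$ by
Assumptions~\ref{as:det} and~\ref{as:exist}. Put $\psi^t(x)=x$ for $x\in\G$. If $x\in\F$
and $\mu(x)<\infty$, an infinite or Zeno execution from $x$ must contain a reset. Its
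first arc ends in $\G$, hence outside $\F$, hence at time $\mu(x)$. So $\varphi^t(x)$
converges to a point of $\G$ as $t\uparrow\mu(x)$, and we let $\psi^t(x)$ be that point
for $t\ge\mu(x)$.

Let $U$ be the interior of the neighborhood in Definition~\ref{def:guard}. We have
$\psi^t(x)=\widehat\varphi(\min(t,\mu(x)),x)$ for $x\in U\cap\cl(\F)$, and $\psi^t(x)=x$
for $x\in\G$. These two relatively closed sets cover $U$, so $\psi$ is continuous on
$[0,\infty)\times U$. It is also continuous on the open set $\dom(\varphi)$. The function
$\mu$ is continuous on $U$ and, being lower semicontinuous, at every point where it is
infinite.

It remains to consider $(t,x)$ with $x\in\F$ and $\mu(x)\le t<\infty$. Choose $a<\mu(x)$
with $\varphi^a(x)\in U$. For $(t',x')$ near $(t,x)$ we have $\varphi^a(x')\in U$ and
\[
\mu(x')=a+\mu(\varphi^a(x')),\qquad \psi^{t'}(x')=\psi^{t'-a}(\varphi^a(x')).
\]
Both right-hand sides are continuous.
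\end{proof}

The arcs starting at $v$ are therefore the paths $t\mapsto\psi^t(v)$ of duration at most
$\mu(v)$, up to a shift of time. The map
\[
P(x)=r(\psi^{\mu(x)}(x))
\]
is continuous on the open set $\{\mu<\infty\}$. Every execution from $x$ is an initial
part of a single maximal one, whose $j$th arc starts at $P^j(x)$ and has duration
$\mu(P^j(x))$. We call it \emph{the} execution from $x$. Its hybrid times are unbounded.

Now traverse this execution, pausing for one unit of time before each reset. That is, put
$s_0(x)=0$ and $s_{j+1}(x)=s_j(x)+\mu(P^j(x))+1$, stopping if the value $\infty$ occurs,
and define
\begin{equation}\label{eq:theta}
\theta_x(s)=\psi^{s-s_j(x)}(P^j(x))\qquad\text{for } s_j(x)\le s<s_{j+1}(x).
\end{equation}
Since $s_j(x)=j+\tau_j\ge j$, this defines a right-continuous, piecewise continuous path
$\theta_x\colon[0,\infty)\to\X$, even if the execution is Zeno. It has three properties.
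\begin{itemize}
\item[(a)] If the execution from $x$ reaches $y$ at hybrid time $h$, then
$\theta_y(s)=\theta_x(h+s)$ for all $s\ge0$.
\item[(b)] The execution from $x$ reaches $\theta_x(s)$ at a hybrid time in $(s-1,s]$.
\item[(c)] If $s$ is none of the numbers $s_j(x)$, then $x'\mapsto\theta_{x'}(s)$ is
continuous at $x$.
\end{itemize}
Properties (a) and (b) are read off from \eqref{eq:theta}, since the execution reaches
$\psi^u(P^j(x))$ at hybrid time $s_j(x)+u$ for $u\le\mu(P^j(x))$. For (c), suppose that
$s_j(x)<s<s_{j+1}(x)$. The maps $P^j$, $s_j$, and $s_{j+1}$ are defined and continuous
near $x$, so \eqref{eq:theta} applies with the same $j$ at all nearby points.

\subsection{Absorbing sets}

\begin{Def}\label{def:absorbing}
Let $C\subseteq\X$ be closed and nonempty. Its \textbf{basin} $B(C)$ is the union of all
open sets $V$ such that $V_S\subseteq C$ for some $S\ge0$. We call $C$
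\textbf{absorbing} if $C\subseteq B(C)$.
\end{Def}

\begin{Lem}\label{lem:reach}
Let $x\in\X$, $\epsilon,T>0$, and $E=E^{\epsilon,T}(x)$. Then
\begin{itemize}
\item[(i)] $\cl(E)$ is absorbing, and its basin contains $x$;
\item[(ii)] $\cl(E)\subseteq E^{2\epsilon,T}(x)$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The set $E$ is forward invariant, because a chain remains a chain when we prolong its
last arc or append an exact reset. Given $y\in\cl(E)\cup\{x\}$, choose an open
neighborhood $V$ of $y$ and a continuous map $f\colon V\to\X$ as follows.
\begin{itemize}
\item If $\mu(y)<\infty$, take $V$ on which $\mu$ is bounded, and $f=P$.
\item If $\mu(y)=\infty$, take $V$ on which $\mu>T$, and $f=\varphi^T$.
\end{itemize}
Shrink $V$ so that $f(V)$ has diameter at most $\epsilon$.

The set $V$ contains a point $y'\in E\cup\{x\}$. Take an $(\epsilon,T)$-chain from $x$ to
$y'$, or the one-point arc if $y'=x$. Prolong its last arc, up to the guard in the first
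case and by time $T$ in the second. A jump to any point within $\epsilon$ of $f(y')$ is
now permitted, as a reset jump or a continuous-time jump respectively. Hence
$f(V)\subseteq E$, and in particular $E\ne\varnothing$. The executions from $V$ reach
$f(V)$ at uniformly bounded hybrid times and then stay in $E$. So $V_S\subseteq E$ for
some $S$, and $y\in B(\cl(E))$.

(ii) Let $y_n\in E$ converge to $y$, with $\dist(y_n,y)<\epsilon$ for all $n$. Choose
$(\epsilon,T)$-chains from $x$ to $y_n$. Let the last arc of the $n$th chain start at
$v_n$ and have duration $t_n\le\mu(v_n)$.

Suppose that some $t_n>T$. Shorten that arc slightly, so that it still lasts longer than
$T$ and ends at a point of $\F$ within $\epsilon$ of $y$. Then append a continuous-time
jump to $y$.

Otherwise, pass to a subsequence with $(t_n,v_n)\to(t,v)$. By Lemma~\ref{lem:stopped},
$t\le\mu(v)$ and $\psi^t(v)=y$. Take $n$ with $\dist(v_n,v)\le\epsilon$, and replace the
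last arc of the $n$th chain by this arc from $v$ to $y$. The error in the last jump
becomes at most $2\epsilon$.
\end{proof}

\begin{Lem}\label{lem:integral}
If $C$ is absorbing, then
\[
W_C(x)=\int_0^\infty 2^s\dist(\theta_x(s),C)\,ds
\]
belongs to $\W$. It is positive off $C$, and it is finite at every point whose execution
meets $B(C)$.
\end{Lem}

\begin{proof}
Let $I_m(x)$ be the same integral taken over $[0,m]$. By (c) and dominated convergence,
$I_m$ is finite and continuous. So $W_C=\sup_m I_m$ is lower semicontinuous, and hence
continuous at every point where it is infinite. If $V$ is open and $V_S\subseteq C$, then
$W_C=I_{S+1}$ on $V$ by (b). Thus $W_C$ is finite and continuous on the open set $B(C)$.

Continuity will follow once we show that $W_C(x)<\infty$ implies $x\in B(C)$. Since $C$
is compact and contained in $B(C)$, the function $\dist(\cdot,C)$ has a positive lower
bound off $B(C)$. Finiteness of $W_C(x)$ therefore gives an $s$, different from all the
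$s_j(x)$, with $\theta_x(s)\in B(C)$. Choose an open $V\ni\theta_x(s)$ and $S$ with
$V_S\subseteq C$. By (c), there is an open $V'\ni x$ such that $\theta_{x'}(s)\in V$ for
all $x'\in V'$. By (b), the executions from $V'$ meet $V$ by hybrid time $s$. Hence
$V'_{s+S}\subseteq C$, and $x\in B(C)$.

If the execution from $x$ reaches $y$ at hybrid time $h$, then (a) gives
\[
W_C(x)=I_h(x)+2^h\,W_C(y).
\]
This proves \eqref{eq:decay}, and shows that $W_C(x)<\infty$ if $y\in B(C)$. Finally, if
$x\notin C$, then the integrand is positive for all small $s$, so $W_C(x)>0$.
\end{proof}

\subsection{Chain equivalence and exponential Lyapunov functions}

\begin{Lem}\label{lem:chains}
If $W\in\W$ and $x\rightsquigarrow y$, then $W(y)\le\frac12W(x)$.
\end{Lem}

\begin{proof}
We may assume that $W(x)<\infty$. Fix $\delta\in(0,1)$. Since $\min(W,W(x)+5)$ is
uniformly continuous, there is an $\epsilon>0$ such that
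\begin{equation}\label{eq:error}
W(p)\le W(x)+4\ \text{ and }\ \dist(p,q)\le\epsilon
\quad\Longrightarrow\quad W(q)\le W(p)+\delta.
\end{equation}
Take an $(\epsilon,1)$-chain from $x$ to $y$, with arcs starting at
$v_0=x,v_1,\dots,v_N$. Let $h_j$ be $\tau_j$ plus the number of reset jumps among the
first $j$ jumps. Then $h_0=0$ and $1\le h_1\le\dots\le h_N$. The values $h_i$ belonging to
two jumps of the same kind differ by at least $1$. There are two kinds of jump, so
\[
c_j:=\sum_{i=1}^j 2^{-(h_j-h_i)}\le 2\left(1+\tfrac12+\tfrac14+\cdots\right)=4.
\]
We claim that
\[
W(v_j)\le 2^{-h_j}W(x)+c_j\delta\qquad(0\le j\le N).
\]
This is trivial for $j=0$. Suppose that it holds for some $j<N$, so that in particular
$W(v_j)\le W(x)+4$. The point $v_{j+1}$ lies within $\epsilon$ of a point that the
execution from $v_j$ reaches at hybrid time $h_{j+1}-h_j$. By \eqref{eq:decay} and
\eqref{eq:error},
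\[
W(v_{j+1})\le 2^{-(h_{j+1}-h_j)}W(v_j)+\delta\le 2^{-h_{j+1}}W(x)+c_{j+1}\delta,
\]
which proves the claim. Therefore $W(y)\le W(v_N)\le\frac12W(x)+4\delta$, and $\delta$ was
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
If $x,y$ are chain equivalent and $W\in\W$, then Lemma~\ref{lem:chains} gives
$W(y)\le\frac12W(x)$ and $W(x)\le\frac12W(y)$. So the two values are both zero or both
infinite.

Conversely, suppose that $W(x)=W(y)\in\{0,\infty\}$ for all $W\in\W$. Given
$\epsilon,T>0$, let $C=\cl(E^{\epsilon,T}(x))$. By Lemmas~\ref{lem:reach}
and~\ref{lem:integral}, $W_C\in\W$ and $W_C(x)<\infty$. Hence $W_C(y)=0$, and so
$y\in C\subseteq E^{2\epsilon,T}(x)$. Thus $x\rightsquigarrow y$, and by symmetry
$y\rightsquigarrow x$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:decomp} and \ref{th:fund}}

\begin{proof}[Proof of Theorem~\ref{th:decomp}]
The formula for $R(H)$ is the case $x=y$ of the second assertion, which we now prove.

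Let $x,y$ be chain equivalent, and let $A=\omega(U)$ for a trapping set $U$. Suppose that
$x,y$ are not both in $A^*$, say $\omega(x)\cap A\ne\varnothing$. For every large $T$, the
set $C=\cl(U_T)$ satisfies
\[
A\subseteq C\subseteq\interior(U)\subseteq B(C).
\]
So $C$ is absorbing. The open set $B(C)$ meets $\omega(x)$, and hence meets the execution
from $x$. By Lemma~\ref{lem:integral}, $W_C(x)<\infty$. Theorem~\ref{th:char} now gives
$W_C(x)=W_C(y)=0$, so $x,y\in\cl(U_T)$. Since this holds for all large $T$, we have
$x,y\in A$.

Conversely, suppose that $\{x,y\}\subseteq A$ or $\{x,y\}\subseteq A^*$ for every pair
$(A,A^*)$. Given $W\in\W$, let $U=\{W<1\}$. By \eqref{eq:decay}, this open set is forward
invariant and $\cl(U_T)\subseteq\{W\le2^{-T}\}$. So $U$ is a trapping set, and $W=0$ on
$A=\omega(U)$. If $W(z)<\infty$, then the execution from $z$ enters $U$, and so
$\omega(z)\subseteq A$. As $\omega(z)$ is nonempty by compactness, $z\notin A^*$. Thus
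$W=\infty$ on $A^*$. It follows that $W(x)=W(y)\in\{0,\infty\}$, and
Theorem~\ref{th:char} shows that $x,y$ are chain equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fund}]
The map $w\mapsto w/(1+w)$ extends to an increasing homeomorphism $[0,\infty]\to[0,1]$.
The functions $W/(1+W)$ with $W\in\W$ form a nonempty subset of $C(\X,\R)$, which is a
separable metric space under the uniform norm. Choose a sequence
$\ell_n=W_n/(1+W_n)$, $n\ge1$, that is dense in this subset. For fixed $x,y$, the
condition $\ell(x)=\ell(y)\in\{0,1\}$ is closed in $\ell$. So Theorem~\ref{th:char} gives
\begin{equation}\label{eq:digits}
x,y\text{ are chain equivalent}\iff\ell_n(x)=\ell_n(y)\in\{0,1\}\text{ for all }n.
\end{equation}
Define the continuous function
\[
L=\sum_{n=1}^\infty\frac{2\,\ell_n}{3^n}.
\]

Let $x\notin R(H)$. By \eqref{eq:digits} with $y=x$, some $n$ satisfies
$0<W_n(x)<\infty$. If the execution from $x$ reaches $z$ at a positive hybrid time, then
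\eqref{eq:decay} gives $\ell_n(z)<\ell_n(x)$, and $\ell_m(z)\le\ell_m(x)$ for all $m$.
Hence $L(z)<L(x)$, which proves (L1) and (L2).

If $x\in R(H)$, then $L(x)$ is the point of the middle-thirds Cantor set with ternary
digits $2\ell_n(x)\in\{0,2\}$. This proves (L4). A point of the Cantor set has only one
such expansion, so \eqref{eq:digits} also gives (L3).
\end{proof}

\section{Conclusion}

Both theorems of \cite{KGK21} follow from the description of chain equivalence by
exponential Lyapunov functions. The argument stays in the original state space and alters
chains only at their ends. It does not need to know in advance that $\rightsquigarrow$ is
closed or transitive, that $\omega$-limit sets are invariant, or that there are only
countably many attracting sets. The trapping guard condition enters only through
Lemma~\ref{lem:stopped}. The cases $\F=\varnothing$ and $\G=\varnothing$ give proofs of
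the classical theorems for continuous maps and semiflows on compact metric spaces.

\end{document}
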